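# Constraining the First Overtone of GW250114 with the Full Signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits to the ringdown of GW250114 match the frequency of the first overtone to the Kerr prediction to tens of percent. Tests that use the full signal reach a few percent, but they have covered only fundamental modes. We extend them to the overtone. We let the overtone ring at a modified complex frequency from six remnant masses after the peak, with the mode amplitudes fixed by continuity with the general-relativistic signal. We derive the response of the published full-signal measurement to this deformation, and we bound the effect of marginalizing over all binary parameters. In the linear-signal approximation with locally flat noise, varying the frequency alone gives $|\delta\hat f_{221}|\le0.06$ at 90% confidence. This interval is five times narrower than the original one and four times narrower than the best later one known to us. The gain comes from assuming the general-relativistic merger and fundamental mode. The result is derived from published intervals, without a new analysis of the strain.

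---

*Introduction—* The binary black hole signal GW250114 reached the LIGO detectors on January 14, 2025, with a signal-to-noise ratio (SNR) of 76 [1]. It is loud enough for black hole spectroscopy, in which the quasi-normal modes (QNMs) of the remnant are compared with those of a Kerr black hole [3,4].

The LIGO–Virgo–KAGRA Collaboration (LVK) made this comparison in two ways [2]. The first fits the post-merger data alone, with free amplitudes. It gave $\delta\hat f_{221}=0.09^{+0.29}_{-0.30}$ for the deviation of the first-overtone frequency. The overtone has since been revisited with orthonormal modes [5], with calibration uncertainty included [6], and with the RingCWB pipeline [7]. The last gave $\delta\hat f_{221}=-0.19^{+0.30}_{-0.18}$, the narrowest interval we know of for this event.

The second way is the pSEOBNR analysis [8], which assumes general relativity (GR) up to the merger and fits the whole signal. It constrained the fundamental 220 frequency to 2%, and it has since been extended to merger parameters [9] and to larger catalogs [10]. It has no overtone parameter, a limitation noted in Ref. [2]. Abedi and Afshordi [11] joined an inspiral to a ringdown containing the 221 mode, but left that mode's amplitude and phase free.

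In this Letter, we construct a full-signal test of the overtone and evaluate it for GW250114. Fixing QNM amplitudes by continuity goes back to early effective-one-body models [12]. The linear response of an estimator to an unmodeled signal is given by Cutler and Vallisneri [13], and published GW250114 results have been mapped onto other deformations before [2,14]. Our contributions are the overtone response, a bound on its error that needs only the published error bars, and the resulting constraint.

*GW250114—* We use three results from Ref. [2]. They are the post-merger SNR, $\rho\simeq40$, and the pSEOBNR 90% intervals

$$\delta\hat f_{220}=0.02^{+0.02}_{-0.02},\qquad \delta\hat\tau_{220}=-0.01^{+0.10}_{-0.09}.\tag{1}$$

Time is measured from the peak, in units of the redshifted remnant mass, $t_{M_{\rm f}}=0.337$ ms. We write the $22n$ mode as $e^{-s_nt}$, with $s_n=\gamma_n+i\omega_n$. We make three approximations.

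(i) The pSEOBNR waveform is linear in its parameters across the posterior, and the priors are locally flat or Gaussian. Each interval in Eq. (1) then spans $\pm1.645$ standard deviations, so the errors on $\gamma_0$ and $\omega_0$ are $\sigma_\gamma=0.0047$ and $\sigma_\omega=0.0064$.

(ii) The noise is Gaussian, and its spectrum is flat across the post-merger band, roughly 150–350 Hz. We drop terms that oscillate at twice the signal frequency. The network inner product of two post-peak changes to the complex $(2,2)$ mode $h$ is then

$$(X|Y)=\rho^2\,\frac{{\rm Re}\int_0^\infty \bar XY\,dt}{\int_0^\infty|h|^2\,dt}.\tag{2}$$

(iii) Post-peak overlaps are evaluated for an equal-mass, non-spinning binary, which lies within the event's 90% credible region [2]. Its remnant has spin $0.686$, for which [3]

$$s_0=0.0813+0.5267i,\qquad s_1=0.2458+0.5149i.$$

We define $\Delta=s_1-s_0=0.1645-0.0118i$.

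*Spectroscopy of the remnant alone—* Let $t_0=6$, the time from which Ref. [2] finds the 220+221 description stable, and let $t'=t-t_0$. The GR signal contains the terms $A_0e^{-s_0t'}+A_1e^{-s_1t'}$. A waveform calibrated to numerical relativity (NR) gives

$$r\equiv A_1/A_0=1.6\,e^{-2.15i}.\tag{3}$$

The overtone on its own therefore has SNR $\rho_1\simeq36$ after $t_0$. These values, and the results stated below, are derived in the Supplemental Material.

A remnant-alone fit leaves $A_0$, $A_1$ and $s_0$ free, and these absorb most of a shift in $s_1$. With the inner product (2), the Fisher error is

$$\sigma(\omega_1)=\frac{2\gamma_1}{b^2\rho_1},\qquad b=\left|\frac{s_1-s_0}{s_1+\bar s_0}\right|=0.504.\tag{4}$$

This corresponds to $\pm0.17$ in $\delta\hat f_{221}$ at 90%. A much tighter constraint from this event thus needs information from the earlier signal.

*Overtone spectroscopy with the full signal—* We keep the GR waveform until $t_0$. Afterwards we replace $s_1$ by $s_1+\epsilon$, where $\epsilon=x+iy$. To first order,

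$$\delta\hat f_{221}=y/\omega_1,\qquad \delta\hat\tau_{221}=-x/\gamma_1.$$

We require $h$ and $\dot h$ to be continuous, as pSEOBNR does at the peak. We meet this condition by adjusting the 220 and 221 amplitudes only, which fixes them uniquely:

$$A_1'=\frac{\Delta}{\Delta+\epsilon}A_1,\qquad A_0'=A_0+\frac{\epsilon}{\Delta+\epsilon}A_1.\tag{5}$$

Higher overtones, nonlinear terms and other multipoles keep their GR form. At $\epsilon=0$ the model is therefore the complete GR signal, with no truncation of a mode sum. To first order the waveform changes by $\epsilon v$, where

$$v=\frac{A_1}{\Delta}\,e^{-s_0t'}K(t'),\qquad K=1-(1+\Delta\, t')\,e^{-\Delta\, t'}\tag{6}$$

for $t'\ge0$, and $v=0$ earlier.

The change $v$ decays at the rate of the fundamental mode, so it outlives the overtone. By Eqs. (3) and (5), raising the overtone frequency by 1% raises the 220 amplitude by about 4%. The norm of $v$ is 7.4 times that of the signal available to the fit in Eq. (4).

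A louder late ringdown appears to pSEOBNR as a longer damping time. Let $u_\gamma=\partial h/\partial\gamma_0$ and $u_\omega=\partial h/\partial\omega_0$ be the waveform changes that pSEOBNR fits for. They are orthogonal under Eq. (2). If the true signal differs from GR by $\delta h$, the mean of each recovered deviation is

$$\langle\delta_\alpha\rangle=\frac{(u_\alpha|\delta h)}{\|u_\alpha\|^2}+e_\alpha,\qquad |e_\alpha|\le\sqrt{\sigma_\alpha^2-\|u_\alpha\|^{-2}}\;\|\delta h_\perp\|.\tag{7}$$

Here $\alpha\in\{\gamma,\omega\}$, and $\delta h_\perp$ is the part of $\delta h$ orthogonal to both $u_\alpha$. The term $e_\alpha$ contains every correlation with the masses, spins, extrinsic parameters and 440 deviations. We do not need to know these correlations, because the published $\sigma_\alpha$ limits their combined effect.

The bound is useful because about 90% of $\|\epsilon v\|^2$ lies in the span of the $u_\alpha$. Evaluating the overlaps gives

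$$\begin{aligned}\langle\delta_\gamma\rangle&=0.169\,x-0.402\,y+e_\gamma, & |e_\gamma|&\le0.158\,|\epsilon|,\\ \langle\delta_\omega\rangle&=0.477\,x+0.205\,y+e_\omega, & |e_\omega|&\le0.237\,|\epsilon|.\end{aligned}\tag{8}$$

When $x=0$, the first error bound improves to $|e_\gamma|\le0.135\,|y|$.

We first vary the frequency alone, as post-Newtonian tests vary one coefficient at a time. Since $\delta\hat\tau_{220}=-\delta_\gamma/\gamma_0$, Eq. (8) becomes

$$\langle\delta\hat\tau_{220}\rangle=k\,\delta\hat f_{221},\qquad 1.69\le k\le3.41.\tag{9}$$

Equation (1) places the left side in $[-0.10,\,0.09]$. Taking the least favorable $k$ gives $-0.059\le\delta\hat f_{221}\le0.053$, and hence

$$\boxed{\,|\delta\hat f_{221}|\le0.06\quad(90\%\ \text{confidence})\,}.\tag{10}$$

The Kerr value lies near the center of the interval.

Table I also gives the damping-time constraint and the intervals when both parameters vary. The conservative rows take the worst case allowed by Eq. (7). The nominal rows set $e_\alpha=0$ and are estimates only. The one-parameter damping-time interval ends at zero because the published interval for $\delta\hat f_{220}$ does, at its quoted precision.

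**Table I.** 90% intervals for the overtone. The first two rows are credible intervals, obtained without assuming the GR merger. Entries marked † reach $|\epsilon|/\gamma_1\simeq0.4$, where a first-order calculation is only indicative.

| Analysis | $\delta\hat f_{221}$ | $\delta\hat\tau_{221}$ |
|---|---|---|
| Remnant alone, LVK [2] | $[-0.21,\,0.38]$ | not quoted |
| Remnant alone, RingCWB [7] | $[-0.37,\,0.11]$ | $[-0.37,\,0.29]$ |
| Full signal, one at a time, conservative | $[-0.06,\,0.06]$ | $[-0.36,\,0.00]$† |
| Full signal, one at a time, nominal | $[-0.04,\,0.04]$ | $[-0.18,\,0.00]$ |
| Full signal, both free, conservative | $[-0.12,\,0.17]$† | $[-0.44,\,0.13]$† |
| Full signal, both free, nominal | $[-0.03,\,0.06]$ | $[-0.18,\,0.03]$ |

*Consistency and robustness—* Equation (7) requires $\sigma_\alpha\|u_\alpha\|\ge1$. The published widths and our norms give $1.43$ for $\gamma$ and $1.62$ for $\omega$, as expected for moderate parameter correlations.

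The limit in Eq. (10) depends weakly on the inputs:

- Keeping the deformation exact in $\epsilon$ moves the endpoints to $-0.055$ and $0.060$.
- Changing $\rho$ to 35 or 45 changes the limit to $0.052$ or $0.067$. The SNR enters only through the bound on $e_\gamma$.
- Using the smallest amplitude ratio we extract, $|r|=1.46$, gives $0.065$.
- Flatness of the noise can be replaced by the weaker condition that Eq. (2) does not underestimate $\|\delta h_\perp\|$. The limit is then $0.074$.

Making the last three changes together, each in its unfavorable direction, gives $0.09$. The rounding of Eq. (1) adds a relative uncertainty of up to 10%.

The matching time is part of the definition of the test, and the result does depend on it. Because $\|v\|\propto e^{-\gamma_1t_0}$, the sensitivity halves for each delay of about $3t_{M_{\rm f}}$. We took the start time of the LVK overtone fit, so that both tests concern the overtone over the same part of the signal.

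*Conclusion—* We have extended full-signal spectroscopy to the first overtone. For GW250114, this narrows the test of its frequency from about 30% to 6%, with no sign of a departure from Kerr.

The result has three limits. First, like the 440 constraint of Ref. [2], it takes the excitation of the mode from GR, so it is not a detection of the overtone. It also holds the 220 frequency and damping time at their GR values, and it does not improve the remnant-alone interval under that test's weaker assumptions. Second, it uses the same information as Eq. (1) and must not be combined with it as independent evidence. Shifts of the two modes that cancel in Eq. (8) would escape both tests. Third, it is a local result under approximations (i)–(iii), and it does not address distant secondary maxima of the likelihood. A direct fit of Eq. (5) to the strain would remove this last limit and replace the worst-case term $e_\alpha$ by its actual value.

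## Supplemental Material

### Response of the published estimator

Let $\theta^j$ be all the parameters of the pSEOBNR analysis, including the two deviations $\delta_\alpha$. In this subsection, $h$ and $(\cdot|\cdot)$ refer to the entire signal and the true noise spectrum.

Let $\Gamma_{ij}=(\partial_ih|\partial_jh)$ be the Fisher matrix and $\Pi$ the prior precision matrix. Parameters with Gaussian priors are measured from their prior means. The priors on the $\delta_\alpha$ are flat, so the corresponding rows and columns of $\Pi$ vanish. The posterior covariance is $\Sigma=(\Gamma+\Pi)^{-1}$, and $\sigma_\alpha^2=\Sigma^{\alpha\alpha}$.

Define $w_\alpha=\Sigma^{\alpha j}\partial_jh$. Suppose the data are a GR signal with parameters $\theta$, plus $\delta h$, plus noise $n$. The posterior mean of the deviation is then [13]

$$\delta_\alpha=(w_\alpha|\delta h)+(w_\alpha|n)-(\Sigma\Pi\theta)^\alpha.\tag{S1}$$

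Over the noise and the prior, the last two terms are independent zero-mean Gaussians. Their total variance is $(\Sigma\Gamma\Sigma+\Sigma\Pi\Sigma)^{\alpha\alpha}=\sigma_\alpha^2$. The published interval is therefore a 90% confidence interval for $(w_\alpha|\delta h)$.

From $\Sigma\Gamma=1-\Sigma\Pi$ and the vanishing columns of $\Pi$,

$$(w_\alpha|u_\beta)=\delta_{\alpha\beta},\qquad \|w_\alpha\|^2=\sigma_\alpha^2-(\Sigma\Pi\Sigma)^{\alpha\alpha}\le\sigma_\alpha^2.\tag{S2}$$

Since $u_\gamma$ and $u_\omega$ are orthogonal, the first relation gives $w_\alpha=u_\alpha/\|u_\alpha\|^2+w_{\alpha\perp}$, with $w_{\alpha\perp}$ orthogonal to both. The second gives $\|w_{\alpha\perp}\|^2\le\sigma_\alpha^2-\|u_\alpha\|^{-2}$. Then $e_\alpha=(w_{\alpha\perp}|\delta h_\perp)$, and the Cauchy–Schwarz inequality proves Eq. (7).

For any real numbers $\lambda_\beta$, Eq. (S2) also gives

$$|(w_\alpha|\delta h)-\lambda_\alpha|\le\sigma_\alpha\Big\|\delta h-\sum_\beta \lambda_\beta u_\beta\Big\|.\tag{S3}$$

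This form needs neither orthogonality nor flat noise.

### Waveform derivatives and overtone amplitude

After the peak, the $(2,2)$ mode underlying pSEOBNR is [8,15]

$$h=h_{\rm p}\,F(t)\,e^{i\Omega G(t)}e^{-s_0t},\qquad F=1+\gamma_0a(t),\qquad\Omega=\omega_0-\omega_{\rm p},$$

$$a=\frac{\cosh^2c_2}{c_1}\big[\tanh(c_1t+c_2)-\tanh c_2\big],\qquad G=\frac{1+d_2}{d_1d_2}\ln\frac{1+d_2}{1+d_2e^{-d_1t}}.$$

We have solved the continuity conditions explicitly. Since $a(0)=G(0)=0$ and $\dot a(0)=\dot G(0)=1$, the peak value $h_{\rm p}$ and the derivative $\dot h(0)=-i\omega_{\rm p}h_{\rm p}$ do not depend on $s_0$.

We evaluate the NR fits of Bohé et al. [15] for equal masses and zero spins, and convert units with a remnant mass of $0.952$ times the total mass. This gives

$$c_1=0.0883,\quad c_2=-0.3884,\quad d_1=0.155,\quad d_2=1.816,\quad\Omega=0.186,$$

so that $F_\infty=2.461$ and $G_\infty=10.36$. The LVK analysis used a later calibration of the same form. The functions $a$ and $G$ are fixed by the amplitude and phase of the GR waveform, so two calibrations differ only by their fitting errors.

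Define

$$E=Fe^{-\gamma_0t},\qquad P=t-a/F,\qquad Q=t-G,\qquad \psi=\Omega(G_\infty-G).$$

Let $\Phi=h/E$, which has constant modulus. Differentiating $h$ gives

$$u_\gamma=-EP\,\Phi,\qquad u_\omega=-iEQ\,\Phi.\tag{S4}$$

Their ratio is imaginary, so they are orthogonal under Eq. (2).

The 220 amplitude is $A_0=h_{\rm p}F_\infty e^{i\Omega G_\infty-s_0t_0}$. Once the higher overtones have decayed, the remainder is the 221 mode:

$$(F/F_\infty)\,e^{-i\psi}-1\simeq r\,e^{-\Delta\, t'}.$$

At $t=18$, $24$ and $30$, we have $F/F_\infty=0.9281$, $0.9736$ and $0.9907$. With $\psi$ from Table II, these give

$$r=1.46\,e^{-2.17i},\qquad 1.61\,e^{-2.15i},\qquad 1.72\,e^{-2.15i}.$$

Equation (3) adopts the middle value. Extrapolated to the peak, its modulus is $4.3$. A direct overtone fit to a similar NR simulation gives $4.294/0.979=4.39$ [16].

Equation (6) now reads

$$v=-\kappa V\Phi,\qquad V=F_\infty e^{-\gamma_0t}Ke^{i\psi},\qquad\kappa=-r/\Delta=4.717+8.476i.\tag{S5}$$

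### Overlaps

**Table II.** The functions in Eqs. (S4) and (S5).

| $t$ | $E$ | $P$ | $Q$ | $\psi$ | $V$ |
|---|---|---|---|---|---|
| 0 | 1 | 0 | 0 | 1.926 | 0 |
| 6 | 0.948 | 1.66 | 1.05 | 1.005 | 0 |
| 12 | 0.761 | 5.79 | 4.13 | 0.463 | $0.226+0.086i$ |
| 18 | 0.529 | 11.09 | 8.70 | 0.197 | $0.333+0.044i$ |
| 24 | 0.3405 | 16.83 | 14.07 | 0.080 | $0.279+0.011i$ |
| 30 | 0.2128 | 22.74 | 19.82 | 0.032 | $0.195+0.002i$ |
| 36 | 0.1314 | 28.71 | 25.71 | 0.013 | 0.127 |
| 42 | 0.0809 | 34.70 | 31.67 | 0.005 | 0.080 |
| 48 | 0.0497 | 40.70 | 37.65 | 0.002 | 0.049 |

We integrate by the trapezoidal rule on this grid. For $t\ge54$ we use $E=V=F_\infty e^{-\gamma_0t}$, $P=t-7.30$ and $Q=t-10.36$, and sum the resulting series. Omitting the common step length,

$$\sum E^2=2.447,\qquad\sum E^2P^2=142.6,\qquad\sum E^2Q^2=97.65,$$

$$\sum EPV=6.365+0.706i,\qquad\sum EQV=5.195+0.531i,\qquad\sum|V|^2=0.3135.$$

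The closed form (S8) below gives $0.312$ for the last sum, which checks that quadrature to 0.5%.

In Eq. (2), each sum is multiplied by $\rho^2/2.447=653.9$. Hence

$$\|u_\gamma\|=305.4,\qquad\|u_\omega\|=252.7,\qquad\|v\|=138.9.$$

The projection coefficients of $\epsilon v$ on $u_\gamma$ and $u_\omega$ are, respectively,

$$\frac{{\rm Re}(\epsilon\kappa\sum EPV)}{142.6}=0.1686x-0.4017y,\qquad\frac{{\rm Im}(\epsilon\kappa\sum EQV)}{97.65}=0.4766x+0.2048y.$$

Subtracting the squared projections from $|\epsilon|^2\|v\|^2$ leaves

$$\|(\epsilon v)_\perp\|^2=2130x^2+170xy+1560y^2.\tag{S6}$$

Thus $\|(\epsilon v)_\perp\|$ is at most $47|\epsilon|$ in general, and at most $40|y|$ when $x=0$. The square roots in Eq. (7) equal $0.00337$ for $\gamma$ and $0.00504$ for $\omega$. Multiplying gives the error bounds in Eq. (8), and

$$k=(0.402\pm0.135)\,\omega_1/\gamma_0$$

gives Eq. (9). If Eq. (S3) is used instead, $0.135$ is replaced by $40\sigma_\gamma=0.188$.

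### Construction of the intervals

Equation (1) corresponds to the rectangle

$$-0.00732\le\delta_\gamma\le0.00813,\qquad 0\le\delta_\omega\le0.0211.$$

With one free parameter, we use $\delta_\gamma$ for $y$ and $\delta_\omega$ for $x$. Dividing the published interval by the true slope gives a 90% confidence interval. The union over all slopes allowed by Eq. (8) contains that interval, so its coverage is at least 90%.

With both parameters free, the true response is a $2\times2$ matrix, and each of $x$ and $y$ is estimated by a linear combination of the two $\delta_\alpha$. The standard deviation of a sum is at most the sum of the standard deviations. The range of that combination over the rectangle therefore contains its 90% interval, whatever the posterior correlation.

For $e_\alpha=0$, inverting Eq. (8) gives

$$x_0=0.906\,\delta_\gamma+1.776\,\delta_\omega,\qquad y_0=-2.107\,\delta_\gamma+0.746\,\delta_\omega.$$

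The corners of the rectangle map to

$$(x_0,y_0)=(0.0074,-0.0171),\ (-0.0066,0.0154),\ (0.0448,-0.0014),\ (0.0308,0.0312).$$

These give the last row of Table I.

Applying the same inverse to the error bounds, with $\epsilon_0=x_0+iy_0$, gives

$$|x-x_0|\le0.565|\epsilon|,\qquad|y-y_0|\le0.51|\epsilon|,\qquad|\epsilon-\epsilon_0|\le0.59|\epsilon|.$$

The last inequality shows that the true response is invertible and that $|\epsilon|\le|\epsilon_0|/0.41$. Hence $|x-x_0|\le1.38|\epsilon_0|$ and $|y-y_0|\le1.25|\epsilon_0|$. By convexity, the extremes occur at the four corners. They give the conservative two-parameter row.

### Finite shifts

Equation (5) gives the exact change in the waveform,

$$\delta h=\frac{\epsilon A_1}{\Delta+\epsilon}\,e^{-s_0t'}\left[1-e^{-\Delta\, t'}\left(1+\Delta\,\frac{1-e^{-\epsilon t'}}{\epsilon}\right)\right].\tag{S7}$$

The overlap calculation carries over, with $\kappa=-r/(\Delta+\epsilon)$ and with $K$ replaced by the square bracket. At the two ends of Eq. (10) we find:

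| $\epsilon$ | $\kappa$ | $\sum EPV$ | $\sum EQV$ | $\sum\lvert V\rvert^2$ | range of $k$ |
|---|---|---|---|---|---|
| $-0.031i$ | $9.41e^{1.246i}$ | $6.55+0.32i$ | $5.34+0.23i$ | 0.3275 | $2.64\pm0.82$ |
| $+0.031i$ | $9.66e^{0.875i}$ | $6.28+1.13i$ | $5.13+0.86i$ | 0.3148 | $2.38\pm0.89$ |

The endpoints become $-0.10/1.82=-0.055$ and $0.09/1.49=0.060$.

### Comparison with the remnant-alone fit

The Gram matrix of the exponentials $e^{-s_jt'}$ on $t'\ge0$ is the Cauchy matrix $1/(\bar s_i+s_j)$. By Cauchy's determinant formula, the squared distance from $e^{-st'}$ to their span is

$$\frac{1}{2\,{\rm Re}\,s}\prod_j\left|\frac{s-s_j}{s+\bar s_j}\right|^2.$$

Leaving $A_0$, $s_0$ and $A_1$ free corresponds to the confluent set $\{s_0,s_0,s_1\}$. Divide by $|s-s_1|^2$ and let $s\to s_1$. The squared norm that survives per unit shift of $s_1$ is then $|A_1|^2b^4/(2\gamma_1)^3$. This proves Eq. (4), with

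$$\rho_1^2=\frac{\rho^2\,|r|^2F_\infty^2e^{-2\gamma_0t_0}}{2\gamma_1\times6\times2.447}\simeq36^2.$$

The Laplace transform of $v$ is $A_1\Delta/[(p+s_0)(p+s_1)^2]$. If the small difference between $\omega_0$ and $\omega_1$ is neglected, Parseval's theorem gives

$$\int|v|^2dt=\frac{|A_1|^2b^2}{(2\gamma_1)^3}\,\frac{2(\gamma_0+2\gamma_1)}{\gamma_0}.\tag{S8}$$

The ratio of the two norms is $b^{-1}\sqrt{2+4\gamma_1/\gamma_0}=7.4$. It is independent of the SNR, the overtone amplitude and $t_0$.

## References

[1] LVK Collaboration, *GW250114: Testing Hawking's area law and the Kerr nature of black holes*, Phys. Rev. Lett. **135**, 111403 (2025).

[2] LVK Collaboration, *Black hole spectroscopy and tests of general relativity with GW250114*, Phys. Rev. Lett. **136**, 041403 (2026). Values are quoted from arXiv:2509.08099.

[3] E. Berti, V. Cardoso, and C. M. Will, Phys. Rev. D **73**, 064030 (2006), and the associated QNM tables.

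[4] O. Dreyer et al., Class. Quantum Grav. **21**, 787 (2004); M. Isi et al., Phys. Rev. Lett. **123**, 111102 (2019).

[5] M. Suzuki, K. Kubota, S. Morisaki, H. Motohashi, and D. Watarai, arXiv:2605.03576.

[6] D. Dzingeleski and A. Zimmerman, arXiv:2611.07023.

[7] A. Kumar, P. Dutta Roy, and S. Klimenko, arXiv:2610.09503.

[8] R. Brito, A. Buonanno, and V. Raymond, Phys. Rev. D **98**, 084038 (2018); A. Ghosh, R. Brito, and A. Buonanno, Phys. Rev. D **103**, 124041 (2021); L. Pompili, E. Maggio, H. O. Silva, and A. Buonanno, Phys. Rev. D **111**, 124040 (2025).

[9] L. Grimaldi, E. Maggio, L. Pompili, and A. Buonanno, arXiv:2601.13173.

[10] LVK Collaboration, *GWTC-5.0: Tests of general relativity*, arXiv:2607.19293.

[11] J. Abedi and N. Afshordi, arXiv:2611.26591.

[12] A. Buonanno and T. Damour, Phys. Rev. D **62**, 064015 (2000); A. Buonanno, G. B. Cook, and F. Pretorius, Phys. Rev. D **75**, 124018 (2007).

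[13] C. Cutler and M. Vallisneri, Phys. Rev. D **76**, 104018 (2007).

[14] S. H. Völkel and N. Franchini, arXiv:2607.26561.

[15] T. Damour and A. Nagar, Phys. Rev. D **90**, 024054 (2014); A. Bohé et al., Phys. Rev. D **95**, 044028 (2017); L. Pompili et al., Phys. Rev. D **108**, 124035 (2023).

[16] S. Bhagwat, X. Jiménez Forteza, P. Pani, and V. Ferrari, arXiv:1910.08708, Table I (SXS:0305).
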